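\documentclass[10pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\mmu}{\boldsymbol{\mu}}
\newcommand{\eeta}{\boldsymbol{\eta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\se}{\mathsf{e}}
\newcommand{\teta}{\vartheta}
\newcommand{\io}{\int_\Omega}
\newcommand{\Rel}{\mathrm{R}_e}
\newcommand{\Rvi}{\mathrm{R}_v}
\newcommand{\En}{\mathscr{E}}
\newcommand{\Wsp}{\mathscr{W}}
\newcommand{\weakto}{\rightharpoonup}
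\newcommand{\ochi}{\overline{\chi}}
\newcommand{\uchi}{\underline{\chi}}
\newcommand{\ulu}{\underline{\uu}}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{A short existence proof for a degenerating PDE system for damage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rocca and Rossi proved that a PDE system for irreversible, complete damage in a thermoviscoelastic body has global weak solutions, even though viscosity and stiffness both vanish where the material is destroyed. We give a short, self-contained proof of their theorem.

The proof consists of a splitting scheme, two a priori estimates, and one limit argument, in which the time step and the regularizing parameter may vanish together. It uses no elliptic regularity, no Lagrange multiplier, and no strong convergence of gradients. It also works under weaker hypotheses and gives a sharper energy inequality.
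\end{abstract}

\noindent\textbf{AMS (MOS) subject classification:} 35K65, 35K92, 35D30, 74A45, 80A17.

\section{Introduction}
This note concerns the PDE system
\begin{align}
&\mathsf{c}(\teta)\teta_t+\chi_t\teta-\dive(\mathsf{K}(\teta)\nabla\teta)=g,\label{s1}\\
&\uu_{tt}-\dive\big((\chi+\delta)(\Rvi\eps(\uu_t)+\Rel\eps(\uu))\big)=\ff,\label{s2}\\
&\chi_t+\partial I_{(-\infty,0]}(\chi_t)-\dive\bd(x,\nabla\chi)+\partial I_{[0,\infty)}(\chi)+\gamma(\chi)
\ni-\tfrac12\eps(\uu):\Rel\eps(\uu)+\teta,\label{s3}
\end{align}
posed in $\Omega\times(0,T)$, for the temperature $\teta$, the displacement $\uu$, and the damage parameter $\chi$ of a thermoviscoelastic body. The constant $\delta\ge0$ distinguishes two regimes:
\begin{itemize}
\item[-] \emph{partial damage}, $\delta>0$, in which the material always keeps some stiffness and viscosity;
\item[-] \emph{complete damage}, $\delta=0$, in which \eqref{s2} degenerates on the set $\{\chi=0\}$.
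\end{itemize}
Global weak solvability for $\delta=0$ is the main theorem of Rocca and Rossi \cite[Sec.~7, Thm.~6]{RR}. Our aim is to simplify its proof.

\subsection{The model}
The system comes from Fr\'emond's theory \cite{Fre}, and is derived in \cite[Sec.~1.1]{RR}. As in \cite[Thm.~6]{RR}, there is no thermal expansion. The symbol $\eps(\uu)$ stands for the symmetric gradient, and $\bd(x,\cdot)$ is the derivative of a convex density $\phi(x,\cdot)$ with $p$-growth, where $p$ exceeds the space dimension. The two subdifferentials in \eqref{s3} impose $\chi_t\le0$ and $\chi\ge0$. On $\partial\Omega$ the body is clamped, and $\teta$ and $\chi$ satisfy no-flux conditions.

Following \cite{Rou,RR}, we use the \emph{enthalpy} $w=h(\teta):=\int_0^\teta\mathsf{c}$ as the thermal unknown. With
\begin{equation}\label{enth}
\Theta(w):=h^{-1}(w^+),\qquad K(w):=\mathsf{K}(\Theta(w))/\mathsf{c}(\Theta(w)),
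\end{equation}
equation \eqref{s1} becomes $w_t+\chi_t\Theta(w)-\dive(K(w)\nabla w)=g$.

\subsection{Mathematical difficulties and related literature}
An existence proof has to cope with
\begin{enumerate}
\item[\textbf{1)}] the loss of control on the strain near $\{\chi=0\}$, while its square drives \eqref{s3};
\item[\textbf{2)}] the product $\chi_t\Theta(w)$, in a heat equation with $L^1$ data;
\item[\textbf{3)}] the three nonlinear monotone operators in \eqref{s3}.
\end{enumerate}

Concerning \textbf{1)}, early results for rate-dependent damage, such as \cite{BSS}, were local in time. Global results for complete damage were obtained in the rate-independent setting \cite{BMR,MRZ}. The \emph{quasi-stresses} used below, and their local identification on $\{\chi>0\}$, come from \cite{MRZ}. In \cite{RR} the system is first solved for $\delta>0$, by means of an $H^2$-estimate for $\uu$, and a separate argument then sends $\delta$ to $0$. The quasistatic, isothermal analysis of \cite{HK2} also passes through partial damage.

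As for \textbf{2)}, the paper \cite{RR} follows \cite{Rou}. It uses a time-discrete Boccardo--Gallou\"et estimate \cite{BG}, in which the product is absorbed by interpolation.

For \textbf{3)}, Heinemann and Kraus \cite{HK1} replaced the inclusion by a one-sided variational inequality and an energy inequality. The proof in \cite{RR} uses their construction of a multiplier for the constraint $\chi\ge0$. In each of its two limit passages it also shows that $\nabla\chi$ converges strongly, using an approximation lemma of \cite{HK1} and a uniform monotonicity condition on $\bd$.

\subsection{Our results}
Theorem~\ref{main} below contains \cite[Thm.~6]{RR}; the two statements are compared in Remarks~\ref{rem:hyp} and~\ref{rem:compare}. We do not reprove Theorems 1--5 of \cite{RR}, which deal with $\delta>0$, and we do not use them. Each of the three difficulties is handled by an elementary observation.
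\begin{enumerate}
\item[\textbf{1)}] The elastic energy is affine in $\chi$. If $\chi$ and $\uu$ are updated alternately, the quadratic term of \eqref{s3} therefore cancels exactly in the energy estimate. In the one-sided inequality that term has the sign needed for lower semicontinuity. No regularity of $\uu$ beyond the energy bound is required.
\item[\textbf{2)}] Since $\chi_t\le0\le\Theta$, the product $-\chi_t\Theta$ enters the \emph{mechanical} energy inequality as a dissipation. It is thus bounded in $L^1$ before the heat equation is used, and the thermal estimate concerns a linear equation with a given $L^1$ source.
\item[\textbf{3)}] The one-sided inequality can be written with the convex density $\phi$ in place of its derivative $\bd$. In this form it survives weak convergence of $\nabla\chi$. We differentiate only after taking the limit.
\end{enumerate}

The individual tools have precedents. Alternating schemes with an exact energy cancellation appear in \cite{LOS,LRTT}, and \cite{LRR} constructs weak solutions for isothermal rate-dependent damage without elliptic regularity. In these three papers the viscosity does not degenerate. The convex form of the inequality is a rate-dependent analogue of \emph{semistability} \cite{Rou}. Its competitors $(z-\omega_n)^+$ are the recovery sequences of Mielke and Roub\'{\i}\v{c}ek \cite{MR}. The test function in the thermal estimate is that of \cite{FM}, which is also used in \cite{Rou,RR}. Our contribution is to combine these tools, together with the sign in \textbf{2)}, so that the degenerate system is reached directly.

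\paragraph{Plan of the paper.}
Section~\ref{sec:setup} contains the hypotheses and the theorem. The scheme and its estimates occupy Section~\ref{sec:disc}, and the limit is taken in Section~\ref{sec:limit}.

\section{Setup and main result}\label{sec:setup}

\subsection{Notation and preliminaries}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain, $Q_t:=\Omega\times(0,t)$, and $Q:=Q_T$. We omit Lebesgue measures in integrals and target spaces in function spaces, and we write $L^2$, $H^1$, etc.\ for spaces over $\Omega$. The tensors $\Rel,\Rvi$ are symmetric and positive definite on symmetric matrices, and $|A|_e^2:=A:\Rel A$, $|A|_v^2:=A:\Rvi A$.

The letter $r$ always denotes an exponent with $1<r<\frac{d+2}{d+1}$, and $r'$ is its conjugate. We set
\begin{gather*}
Y_r:=W^{1,r'}\subset \mathrm{C}^0(\overline\Omega),\qquad
\mathscr{F}_r:=\mathrm{C}^0([0,T];Y_r)\cap W^{1,r'}(0,T;L^{r'}),\\
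\Wsp:=L^\infty(0,T;L^1)\cap\bigcap\nolimits_r L^r(0,T;W^{1,r}).
\end{gather*}
A set is called \emph{bounded in $\Wsp$} if it is bounded in each space of this intersection.

\paragraph{Strains relative to a weight.}
Let $D$ be $\Omega$ or $Q$, let $0\le b\in \mathrm{C}^0(\overline D)$, and let $\vv\in L^2(D)$. Suppose that the distribution $\eps(\vv)$ is an $L^2_{\rm loc}$ function on the open set $D\cap\{b>0\}$. We then say that $\se(\vv)$ \emph{exists for the weight $b$}, and we denote by $\se(\vv)$ this function, extended by zero to $D$. For $D=Q$, Fubini's theorem gives $\se(\vv)(t)=\se(\vv(t))$ for a.a.\ $t$, with weight $b(t)$ on the right.

\paragraph{Classical tools.}
Besides Korn's inequality in $H^1_0$ and the Sobolev embeddings, we use the following three facts.
\begin{enumerate}
\item[(T1)] \emph{Gagliardo--Nirenberg} \cite{Nir}. For $1\le m,\ell<\infty$, bounded sets of $L^\infty(0,T;L^m)\cap L^\ell(0,T;W^{1,\ell})$ are bounded in $L^{\ell(d+m)/d}(Q)$.
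\item[(T2)] \emph{Aubin--Lions--Simon} \cite[Cor.~4]{Sim}. Let $X\Subset B\subset Y$ be Banach spaces. A bounded set of $L^1(0,T;X)$ with time derivatives bounded in $L^1(0,T;Y)$ is relatively compact in $L^1(0,T;B)$. A bounded set of $L^\infty(0,T;X)$ with time derivatives bounded in $L^2(0,T;Y)$ is relatively compact in $\mathrm{C}^0([0,T];B)$.
\item[(T3)] \emph{Linear equations} \cite[Chap.~XVIII]{DL}. Let $I$ be a bounded interval, let $\kappa\in L^\infty(\Omega)$ have a positive lower bound, and let $F,\ff\in L^2(\Omega\times I)$. For an initial value in $L^2$, the Neumann problem for $w_t-\dive(\kappa\nabla w)=F$ has a weak solution in $L^2(I;H^1)\cap H^1(I;(H^1)^*)\subset \mathrm{C}^0(\overline I;L^2)$. In this class $\frac{\rm d}{{\rm d}t}\io\Pi(w)=\langle w_t,\Pi'(w)\rangle$ for every $\Pi\in \mathrm{C}^2(\R)$ with $\Pi''$ bounded. For initial values in $H^1_0\times L^2$, the equation $\uu_{tt}-\dive(\kappa(\Rvi\eps(\uu_t)+\Rel\eps(\uu)))=\ff$ has a solution in $H^1(I;H^1_0)\cap H^2(I;H^{-1})\subset \mathrm{C}^1(\overline I;L^2)$, and it may be tested by $\uu_t$.
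\end{enumerate}

\subsection{Assumptions and weak formulation}
\noindent\textbf{Hypothesis (I).} The functions $K,\Theta:\R\to\R$ are continuous and, for some $c,C>0$ and $1\le q<\frac{d+2}{d}$,
\[
c\le K(s)\le C,\qquad 0\le\Theta(s)\le C(1+|s|^{q/2})\qquad\text{for all }s\in\R.
\]

\noindent\textbf{Hypothesis (II).} We have $\gamma=\widehat\gamma'$ with $\widehat\gamma\in \mathrm{C}^2(\R)$. We put $W:=I_{[0,\infty)}+\widehat\gamma$.

\medskip
\noindent\textbf{Hypothesis (III).} The Carath\'eodory function $\phi:\Omega\times\R^d\to[0,\infty)$ is convex and $\mathrm{C}^1$ in its second variable. With $\bd:=\nabla_\zeta\phi$, there are $p>d$ and $c,C>0$ such that
\[
\phi(x,0)=0,\qquad\phi(x,\zeta)\ge c|\zeta|^p-C,\qquad|\bd(x,\zeta)|\le C(1+|\zeta|^{p-1}).
\]
Hence $\Phi(z):=\io\phi(x,\nabla z)$ is convex, continuous, and weakly lower semicontinuous on $W^{1,p}$.

\paragraph{Problem and Cauchy data.} We take
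\begin{equation}\label{data}
\ff\in L^2(Q),\quad g\in L^1(Q),\quad w_0\in L^1,\quad\uu_0\in H^1_0,\quad\vv_0\in L^2,\quad0\le\chi_0\in W^{1,p}.
\end{equation}

\begin{remark}\label{rem:hyp}
These conditions follow from those of \cite[Thm.~6]{RR}. There, $\mathsf{c}$ and $\mathsf{K}$ are continuous, $\mathsf{c}(\teta)\ge c_0(1+\teta)^{\sigma-1}$ with $\sigma>\frac{2d}{d+2}\ge1$, and $c_2\mathsf{c}\le\mathsf{K}\le c_3(\mathsf{c}+1)$. The functions \eqref{enth} then satisfy $c_2\le K\le c_3(1+1/c_0)$ and $\Theta(s)\le C(1+|s|^{1/\sigma})$. This gives Hypothesis (I) with $q=\max\{1,2/\sigma\}$. Hypotheses (II), (III) and \eqref{data} are among the assumptions of \cite{RR}. We do not need the $\mathrm{C}^2$ boundary, the additional regularity of the data, or the condition $(\bd(x,\zeta)-\bd(x,\zeta'))\cdot(\zeta-\zeta')\ge c|\zeta-\zeta'|^p$ required there.
\end{remark}

The mechanical energy is
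\[
\En_\delta(\uu,\vv,z):=\io\Big(\tfrac12|\vv|^2+\tfrac12(z+\delta)|\se(\uu)|_e^2+W(z)\Big)+\Phi(z),
\]
where $\se(\uu)$ refers to the weight $z+\delta$. For $\delta>0$ we simply have $\se=\eps$.

\begin{definition}\label{def:sol}
Let $\delta\in[0,1]$. A triple $(w,\uu,\chi)$ is \emph{admissible} if
\begin{itemize}
\item[-] $w\in\Wsp$, and $w:[0,T]\to Y_r^*$ is absolutely continuous for every $r$;
\item[-] $\chi\in L^\infty(0,T;W^{1,p})\cap H^1(0,T;L^2)\subset \mathrm{C}^0(\overline Q)$, with $\chi\ge0$, $\chi_t\le0$, and $\chi(0)=\chi_0$;
\item[-] $\uu\in W^{1,\infty}(0,T;L^2)\cap H^2(0,T;H^{-1})$, with $\uu(0)=\uu_0$ and $\uu_t(0)=\vv_0$, and $\uu\in H^1(0,T;H^1_0)$ if $\delta>0$;
\item[-] for the weight $\chi+\delta$ the strains $\se(\uu)$ and $\se(\uu_t)$ exist, as does $\se(\uu(t))$ for every $t$, and the quasi-stresses satisfy
\[
\mmu:=\sqrt{\chi+\delta}\,\se(\uu_t)\in L^2(Q),\qquad\eeta:=\sqrt{\chi+\delta}\,\se(\uu)\in L^\infty(0,T;L^2).
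\]
\end{itemize}
An admissible triple is a \emph{$\delta$-solution} if it satisfies the following four relations.

\smallskip\noindent
\emph{Enthalpy equation:} for all $t\in[0,T]$, all $r$, and all $\varphi\in\mathscr{F}_r$,
\begin{equation}\label{H}
\langle w(t),\varphi(t)\rangle+\int_{Q_t}\big(-w\varphi_t+K(w)\nabla w\cdot\nabla\varphi+\chi_t\Theta(w)\varphi\big)=\io w_0\varphi(0)+\int_{Q_t}g\varphi.
\end{equation}
\emph{Momentum equation:}
\begin{equation}\label{M}
\uu_{tt}-\dive\big(\sqrt{\chi+\delta}\,(\Rvi\mmu+\Rel\eeta)\big)=\ff\qquad\text{in }L^2(0,T;H^{-1}).
\end{equation}
\emph{One-sided inequality:} for all $\varphi\in L^p(0,T;W^{1,p})$ with $0\le\varphi\le\chi$,
\begin{equation}\label{V}
\int_Q\Big(\bd(x,\nabla\chi)\cdot\nabla\varphi+\big(\chi_t+\gamma(\chi)+\tfrac12|\se(\uu)|_e^2-\Theta(w)\big)\varphi\Big)\le0.
\end{equation}
\emph{Total energy inequality:} for all $t\in[0,T]$,
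\begin{equation}\label{E}
\begin{aligned}
&\langle w(t),1\rangle+\En_\delta(\uu(t),\uu_t(t),\chi(t))+\int_{Q_t}\big(|\chi_t|^2+|\mmu|_v^2\big)\\
&\qquad\le\io w_0+\En_\delta(\uu_0,\vv_0,\chi_0)+\int_{Q_t}(\ff\cdot\uu_t+g).
\end{aligned}
\end{equation}
\end{definition}

\subsection{Global existence and the degenerate limit}

\begin{maintheorem}\label{main}
Assume Hypotheses (I)--(III) and \eqref{data}.
\begin{enumerate}
\item For every $\delta\in[0,1]$, and in particular for $\delta=0$, there is a $\delta$-solution. These solutions can be chosen with enthalpies bounded in $\Wsp$ uniformly in $\delta$.
\item Let $0<\delta_n\to0$, and let $(w_n,\uu_n,\chi_n)$ be any $\delta_n$-solutions with $(w_n)$ bounded in $\Wsp$. Along a subsequence,
\begin{equation}\label{conv}
w_n\to w\ \text{ in }L^1(Q),\qquad\uu_n\weakto\uu\ \text{ in }H^1(0,T;L^2),\qquad\chi_n\to\chi\ \text{ in }\mathrm{C}^0(\overline Q),
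\end{equation}
where $(w,\uu,\chi)$ is a $0$-solution. Moreover, let $\eeta_n:=\sqrt{\chi_n+\delta_n}\,\eps(\uu_n)$ and, along this subsequence,
\begin{align*}
\mathcal{J}(t)&:=\tfrac12\liminf_{n\to\infty}\io|\eeta_n(t)|_e^2,\\
\mathcal{H}(t)&:=\langle w(t),1\rangle+\io\big(\tfrac12|\uu_t(t)|^2+W(\chi(t))\big)+\Phi(\chi(t))+\mathcal{J}(t).
\end{align*}
Then, for every $t\in[0,T]$,
\begin{gather}
\mathcal{J}(t)\ge\tfrac12\io|\eeta(t)|_e^2,\label{J}\\
\mathcal{H}(t)+\int_{Q_t}\big(|\chi_t|^2+|\mmu|_v^2\big)\le\io w_0+\En_0(\uu_0,\vv_0,\chi_0)+\int_{Q_t}(\ff\cdot\uu_t+g).\label{EH}
\end{gather}
\end{enumerate}
\end{maintheorem}

\begin{remark}\label{rem:compare}
Part 2, applied to the solutions given by part 1, yields each assertion of \cite[Thm.~6]{RR}.
\begin{enumerate}
\item[(a)] The enthalpy and momentum equations are the same, and absolute continuity gives $w\in\mathrm{BV}([0,T];Y_r^*)$. Every $w(t)$ is a measure, because the bound $|\langle w(t),\psi\rangle|\le C\|\psi\|_{L^\infty}$ extends from a.a.\ $t$ to all $t$ by continuity.
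\item[(b)] The identities $\mmu=\sqrt\chi\,\eps(\uu_t)$ and $\eeta=\sqrt\chi\,\eps(\uu)$ hold on the open set $\{\chi>0\}$. Hence they hold a.e.\ in any open set on which $\chi>0$ a.e.
\item[(c)] The test functions for the one-sided inequality in \cite{RR} are nonnegative, bounded, and supported in a compact subset of $\{\chi>0\}\subset\overline Q$. A positive multiple of such a function lies below $\chi$, so \eqref{V} applies. On its support, $|\se(\uu)|_e^2=|\eeta|_e^2/\chi$.
\item[(d)] In \cite{RR}, inequality \eqref{EH} is stated for a.a.\ $t$ and with $\frac12|\mmu|_v^2$. The lower bound given there for $\int_{t_1}^{t_2}\mathcal{H}$ follows by integrating \eqref{J}.
\end{enumerate}
Part 2 also applies to the particular family used in \cite{RR} to define $\mathcal{J}$. Its members are $\delta$-solutions with enthalpies bounded in $\Wsp$; their multiplier vanishes outside $\{\chi=0\}$ and so drops out of \eqref{V}.
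\end{remark}

\section{Time discretization}\label{sec:disc}

\subsection{Setup of the time discretization}
Let $L$ be the maximum of $|\gamma'|$ on $[0,\max\chi_0]$. Fix $\delta\in(0,1]$ and a step $\tau=T/N$ with $L\tau\le\frac12$. Put $t_k:=k\tau$ and $I_k:=(t_{k-1},t_k]$. For a function $v$ of time and $t\in I_k$, define
\[
\overline v(t):=v(t_k),\qquad\underline v(t):=v(t_{k-1}),\qquad P_\tau v(t):=\frac1\tau\int_{I_{k-1}}v,
\]
with $P_\tau v:=0$ on $I_1$ and $\overline v(0):=v(0)$. By Jensen's inequality, $P_\tau$ has norm at most $1$ on $L^q(Q)$. By density of continuous functions, $P_\tau v\to v$ in $L^q(Q)$ as $\tau\to0$. Finally, let $g_\tau$ and $w_{0\tau}$ be the truncations of $g$ and $w_0$ at the levels $\pm1/\tau$.

Only the flow rule is discretized. The other two equations are solved exactly, with frozen coefficients.

\begin{problem}\label{prob}
Start from $w(0)=w_{0\tau}$, $\uu(0)=\uu_0$, $\uu_t(0)=\vv_0$, and $\chi^0=\chi_0$. For $k=1,\dots,N$, let $\teta^k$ and $\kappa^k$ be the values of $\Theta(P_\tau w)$ and $K(P_\tau w)$ on $I_k$, which depend only on the past. Set
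\[
h^k:=\gamma(\chi^{k-1})+\tfrac12|\eps(\uu(t_{k-1}))|_e^2-\teta^k.
\]
\begin{enumerate}
\item[(a)] Let $\chi^k$ minimize
\[
z\mapsto\Phi(z)+\io\Big(\frac{|z-\chi^{k-1}|^2}{2\tau}+h^kz\Big)
\quad\text{over}\quad\mathcal{C}^k:=\{z\in W^{1,p}:0\le z\le\chi^{k-1}\}.
\]
On $\overline{I_k}$, let $\chi$ be the affine interpolant of $\chi^{k-1}$ and $\chi^k$.
\item[(b)] Continue $(\uu,\uu_t)$ to $I_k$ by solving $\uu_{tt}-\dive\big((\chi^k+\delta)(\Rvi\eps(\uu_t)+\Rel\eps(\uu))\big)=\ff$ with zero Dirichlet data.
\item[(c)] Continue $w$ to $I_k$ by solving $w_t-\dive(\kappa^k\nabla w)=g_\tau-\chi_t\teta^k$ with zero Neumann data.
\end{enumerate}
\end{problem}

\subsection{Existence for the time-discrete problem}

\begin{lemma}\label{lem:disc}
Problem~\ref{prob} has a solution. It is an admissible triple and satisfies
\begin{gather}
\begin{aligned}
&\langle w(t),\varphi(t)\rangle+\int_{Q_t}\big(-w\varphi_t+K(P_\tau w)\nabla w\cdot\nabla\varphi+\chi_t\Theta(P_\tau w)\varphi\big)\\
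&\qquad=\io w_{0\tau}\varphi(0)+\int_{Q_t}g_\tau\varphi,
\end{aligned}\label{Ht}\\
\uu_{tt}-\dive\big((\ochi+\delta)(\Rvi\se(\uu_t)+\Rel\se(\uu))\big)=\ff\qquad\text{in }L^2(0,T;H^{-1}),\label{Mt}\\
\int_0^T\Phi(\ochi)+\int_Q\big(\chi_t+\gamma(\uchi)+\tfrac12|\se(\ulu)|_e^2-\Theta(P_\tau w)\big)(\ochi-z)\le\int_0^T\Phi(z),\label{Vt}\\
\begin{aligned}
&\En_\delta(\uu(t),\uu_t(t),\ochi(t))+\int_{Q_t}\Big((1-L\tau)|\chi_t|^2+(\ochi+\delta)|\se(\uu_t)|_v^2+|\chi_t|\Theta(P_\tau w)\Big)\\
&\qquad\le\En_\delta(\uu_0,\vv_0,\chi_0)+\int_{Q_t}\ff\cdot\uu_t,
\end{aligned}\label{Et}
\end{gather}
for all $t\in[0,T]$, all $r$ and $\varphi\in\mathscr{F}_r$, and all $z\in L^p(0,T;W^{1,p})$ with $0\le z\le\ochi$.
\end{lemma}

\begin{proof}
\emph{Step 1: existence.} We argue by induction on $k$. Since $q\le2$, we have $\teta^k\in L^2$, and thus $h^k\in L^1$. As $W^{1,p}\subset \mathrm{C}^0(\overline\Omega)$, the functional in (a) is continuous. It is also convex, and coercive on the nonempty closed convex set $\mathcal{C}^k$, so it has a minimizer. Then $\chi_t$ is bounded on $\Omega\times I_k$, and (T3) solves (b) and (c). The pieces form an admissible triple, with $w\in L^2(0,T;H^1)\cap H^1(0,T;(H^1)^*)$, which satisfies \eqref{Ht} and \eqref{Mt}.

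\emph{Step 2: the flow rule.} Let $z\in\mathcal{C}^k$ and $s\in(0,1)$. Compare $\chi^k$ with $\chi^k+s(z-\chi^k)$, use the convexity of $\Phi$, divide by $s$, and let $s\downarrow0$. With $\chi_t=(\chi^k-\chi^{k-1})/\tau$, this gives
\begin{equation}\label{key}
\Phi(\chi^k)+\io(\chi_t+h^k)(\chi^k-z)\le\Phi(z)\qquad\text{for all }z\in\mathcal{C}^k.
\end{equation}
If $0\le z\le\ochi$, then $z(t)\in\mathcal{C}^k$ for a.a.\ $t\in I_k$. Integrating \eqref{key} in time yields \eqref{Vt}.

\emph{Step 3: the energy inequality.} Take $z=\chi^{k-1}$ in \eqref{key}. We have $-\teta^k\chi_t=\teta^k|\chi_t|$ and, by Taylor's formula,
\[
\gamma(\chi^{k-1})(\chi^k-\chi^{k-1})\ge W(\chi^k)-W(\chi^{k-1})-L\tau^2|\chi_t|^2.
\]
The term $\frac12\io(\chi^k-\chi^{k-1})|\eps(\uu(t_{k-1}))|_e^2$ is exactly the change of elastic energy. Writing $E(t,z):=\En_\delta(\uu(t),\uu_t(t),z)$, we obtain
\[
E(t_{k-1},\chi^k)+\int_{I_k}\io\big((1-L\tau)|\chi_t|^2+|\chi_t|\teta^k\big)\le E(t_{k-1},\chi^{k-1}).
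\]
Testing (b) by $\uu_t$ gives, for $t\in I_k$,
\[
E(t,\chi^k)+\int_{t_{k-1}}^t\io(\chi^k+\delta)|\eps(\uu_t)|_v^2=E(t_{k-1},\chi^k)+\int_{t_{k-1}}^t\io\ff\cdot\uu_t.
\]
Add these two relations to those for the preceding intervals. The energies telescope, and discarding a nonnegative integral over $(t,t_k)$ leaves \eqref{Et}.
\end{proof}

We now allow $\tau=0$ as well, with the convention that $\overline v=\underline v=P_0v=v$ and that the data are not truncated. In this case $\delta=0$ is permitted. An admissible triple satisfying \eqref{Ht}--\eqref{Et} will be called a \emph{$(\tau,\delta)$-solution}.

\begin{lemma}\label{lem:equiv}
For $\delta\in[0,1]$, the $(0,\delta)$-solutions are exactly the $\delta$-solutions.
\end{lemma}

\begin{proof}
For $\tau=0$, equations \eqref{Ht} and \eqref{Mt} are \eqref{H} and \eqref{M}. To get \eqref{V} from \eqref{Vt}, take $z=\chi-s\varphi$, divide by $s$, and let $s\downarrow0$; dominated convergence applies by the growth of $\bd$. Conversely, \eqref{V} with $\varphi=\chi-z$ implies \eqref{Vt} by convexity. Finally, \eqref{H} with $\varphi=1$ reads
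\begin{equation}\label{mass}
\int_{Q_t}|\chi_t|\Theta(w)=\langle w(t),1\rangle-\io w_0-\int_{Q_t}g,
\end{equation}
which makes \eqref{Et} and \eqref{E} equivalent.
\end{proof}

\subsection{A priori estimates}

\begin{proposition}\label{prop:est}
There is a constant $C$, independent of $\tau\ge0$ and $\delta\in(0,1]$, such that every $(\tau,\delta)$-solution satisfies
\begin{gather}
\|\uu_t(t)\|_{L^2}+\|\chi(t)\|_{W^{1,p}}+\io(\ochi(t)+\delta)|\eps(\uu(t))|^2\le C\qquad\text{for all }t\in[0,T],\label{est1}\\
\int_Q\Big(|\chi_t|^2+(\ochi+\delta)|\eps(\uu_t)|^2+|\chi_t|\Theta(P_\tau w)\Big)+\|\uu_{tt}\|_{L^2(0,T;H^{-1})}\le C.\label{est2}
\end{gather}
Moreover, the enthalpies given by Problem~\ref{prob} are bounded in $\Wsp$ uniformly in $\tau$ and $\delta$.
\end{proposition}

\begin{proof}
\textbf{First a priori estimate.} Since $0\le\chi\le\max\chi_0$, the term $W(\ochi)$ is uniformly bounded. All other terms on the left of \eqref{Et} are nonnegative. Gronwall's lemma bounds $\|\uu_t(t)\|_{L^2}$, and hence each of these terms. The coercivity of $\phi$ bounds $\ochi(t)$ in $W^{1,p}$, and therefore also $\chi(t)$, which for $\tau>0$ is a convex combination of nodal values. The stress in \eqref{Mt} is now bounded in $L^2(Q)$, and this bounds $\uu_{tt}$.

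\smallskip\noindent
\textbf{Second a priori estimate.} Let $w$ come from Problem~\ref{prob}. By \eqref{est2}, the source $F:=g_\tau-\chi_t\Theta(P_\tau w)$ is already bounded in $L^1(Q)$. For $\alpha\in(0,1)$, define $\Pi$ by
\[
\Pi(0)=0,\qquad\Pi'(s)=\operatorname{sign}(s)\big(1-(1+|s|)^{-\alpha}\big).
\]
Then $|\Pi'|\le1$, $\Pi''(s)=\alpha(1+|s|)^{-1-\alpha}$, and $\frac12|s|-C_\alpha\le\Pi(s)\le|s|$. Testing (c) by $\Pi'(w)$ gives
\begin{equation}\label{BGest}
\io\Pi(w(t))+c\,\alpha\int_{Q_t}\frac{|\nabla w|^2}{(1+|w|)^{1+\alpha}}\le\|w_0\|_{L^1}+\|F\|_{L^1(Q)}\le C.
\end{equation}
Thus $w$ is bounded in $L^\infty(0,T;L^1)$, and $(1+|w|)^{(1-\alpha)/2}$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. By (T1) with $m=\ell=2$,
\begin{equation}\label{Ls}
\int_Q(1+|w|)^{(1-\alpha)(d+2)/d}\le C_\alpha.
\end{equation}
Young's inequality with exponents $2/r$ and $2/(2-r)$ yields
\[
|w|^r+|\nabla w|^r\le\frac{|\nabla w|^2}{(1+|w|)^{1+\alpha}}+2(1+|w|)^{(1+\alpha)r/(2-r)}.
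\]
The condition $r<\frac{d+2}{d+1}$ is equivalent to $\frac r{2-r}<\frac{d+2}d$. For small $\alpha$, the right-hand side is therefore bounded in $L^1(Q)$ by \eqref{BGest} and \eqref{Ls}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:limit}

\subsection{Strains with vanishing weights}
The next lemma handles every term affected by the degeneracy. In it, $|\cdot|$ may be any Euclidean norm on symmetric matrices, such as $|\cdot|_e$ or $|\cdot|_v$.

\begin{lemma}\label{lem:weight}
Let $D$ be $\Omega$ or $Q$, and let $0\le b_n\to b$ in $L^\infty(D)$, with $b\in \mathrm{C}^0(\overline D)$. Suppose that $\vv_n\weakto\vv$ in $L^2(D)$, $\eps(\vv_n)\in L^2(D)$, and $\int_Db_n|\eps(\vv_n)|^2\le C$. Then $\se(\vv)$ exists for the weight $b$, and
\begin{enumerate}
\item[(i)] $\int_Da|\se(\vv)|^2\le\liminf_n\int_Da_n|\eps(\vv_n)|^2$ whenever $0\le a_n\to a$ in $L^\infty(D)$;
\item[(ii)] $b_n\eps(\vv_n)\weakto b\,\se(\vv)$ in $L^2(D)$.
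\end{enumerate}
\end{lemma}

\begin{proof}
Fix $s>0$ and consider the open set $D_s:=D\cap\{b>s\}$. For large $n$ we have $b_n\ge s/2$ on $D_s$ and $b_n\le2s$ on $D\setminus D_s$. Thus $\eps(\vv_n)$ is bounded in $L^2(D_s)$, and converges weakly there to its distributional limit $\eps(\vv)$. As $s$ is arbitrary, $\se(\vv)$ exists.

Next, $\sqrt{a_n}\,\eps(\vv_n)\weakto\sqrt a\,\se(\vv)$ in $L^2(D_s)$. This gives (i) with $D_s$ in place of $D$ on the left, and we let $s\downarrow0$. In particular $\int_Db|\se(\vv)|^2\le C$.

The convergence in (ii) holds in $L^2(D_s)$. On $D\setminus D_s$, both sides have squared $L^2$ norm at most $2Cs$ for large $n$. Letting $s\downarrow0$ proves (ii).
\end{proof}

\subsection{Passage to the limit}

\begin{proposition}\label{prop:limit}
Let $0\le\tau_n\to0$ and $(0,1]\ni\delta_n\to\delta\ge0$. Let $(w_n,\uu_n,\chi_n)$ be $(\tau_n,\delta_n)$-solutions with $(w_n)$ bounded in $\Wsp$. Then a subsequence converges as in \eqref{conv} to a $\delta$-solution $(w,\uu,\chi)$. Moreover, for every $t\in[0,T]$,
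\begin{equation}\label{Jn}
\mathcal{J}(t):=\tfrac12\liminf_{n\to\infty}\io(\ochi_n(t)+\delta_n)|\eps(\uu_n(t))|_e^2\ \ge\ \tfrac12\io|\eeta(t)|_e^2,
\end{equation}
and \eqref{E} remains true when the elastic energy $\frac12\io|\eeta(t)|_e^2$ on its left is replaced by $\mathcal{J}(t)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:equiv}, it suffices to pass to the limit in \eqref{Ht}--\eqref{Et}.

\smallskip\noindent
\emph{Step 1: compactness.} By \eqref{est1}, \eqref{est2}, (T2), and $W^{1,p}\Subset \mathrm{C}^0(\overline\Omega)$, a subsequence satisfies
\begin{align*}
&\chi_n\to\chi&&\text{in }\mathrm{C}^0(\overline Q)\text{ and weakly}^*\text{ in }L^\infty(0,T;W^{1,p})\cap H^1(0,T;L^2),\\
&\uu_n\to\uu&&\text{weakly}^*\text{ in }W^{1,\infty}(0,T;L^2)\cap H^2(0,T;H^{-1}).
\end{align*}
The initial conditions and the sign constraints pass to the limit. If $\delta>0$, Korn's inequality also gives $\uu\in H^1(0,T;H^1_0)$. Since $\chi$ is uniformly continuous, $\ochi_n$ and $\uchi_n$ tend to $\chi$ uniformly. Since $\|\ulu_n(t)-\uu_n(t)\|_{L^2}\le C\tau_n$, we have $\ulu_n\weakto\uu$ in $L^2(Q)$. For \emph{every} $t$,
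\begin{equation}\label{ptw}
\ochi_n(t)\weakto\chi(t)\ \text{ in }W^{1,p},\qquad\uu_n(t)\weakto\uu(t)\ \text{ and }\ \partial_t\uu_n(t)\weakto\uu_t(t)\ \text{ in }L^2.
\end{equation}
Indeed, these sequences are bounded by \eqref{est1}, and the convergences above identify their limits.

Equation \eqref{Ht} with time-independent test functions, together with \eqref{est2}, bounds $\partial_tw_n$ in $L^1(0,T;Y_r^*)$. By (T2) with $W^{1,r}\Subset L^1\subset Y_r^*$, we may assume that $w_n\to w$ in $L^1(Q)$. Then $w\in\Wsp$, and $w_n\weakto w$ in $L^r(0,T;W^{1,r})$ for every $r$. By (T1) with $m=1$ and $\ell=r$, the sequence $(w_n)$ is bounded in $L^s(Q)$ for every $s<\frac{d+2}d$. Hence $w_n\to w$ in $L^q(Q)$, and so $P_{\tau_n}w_n\to w$ in $L^q(Q)$. By Hypothesis (I),
\[
\teta_n:=\Theta(P_{\tau_n}w_n)\to\Theta(w)\ \text{ in }L^2(Q),\qquad\kappa_n:=K(P_{\tau_n}w_n)\to K(w)\ \text{ in }L^{r'}(Q).
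\]
As $(\kappa_n)$ is uniformly bounded, it follows that
\begin{equation}\label{prod}
\teta_n\partial_t\chi_n\weakto\Theta(w)\chi_t\ \text{ in }L^1(Q),\qquad\kappa_n\nabla w_n\weakto K(w)\nabla w\ \text{ in }L^r(Q).
\end{equation}

\smallskip\noindent
\emph{Step 2: the enthalpy equation.} For each $t$ and $\varphi$, all terms of \eqref{Ht} except the first converge to their counterparts in \eqref{H}, by Step 1. Taking $\varphi$ independent of time, we see that $w_n(t)$ converges weakly in $Y_r^*$ for every $t$. The limit is $w_0$ plus the integral over $(0,t)$ of a function in $L^1(0,T;Y_r^*)$. It is therefore an absolutely continuous representative of $w$. With this representative the first term converges too, and \eqref{H} holds.

\smallskip\noindent
\emph{Step 3: the momentum equation.} Apply Lemma~\ref{lem:weight} on $Q$ with $b_n=\ochi_n+\delta_n$, first to $\uu_n$ and then to $\partial_t\uu_n$. It shows that $\se(\uu)$ and $\se(\uu_t)$ exist and that $\mmu\in L^2(Q)$. By (ii), the stresses in \eqref{Mt} converge weakly in $L^2(Q)$, and we obtain \eqref{M}.

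\smallskip\noindent
\emph{Step 4: the flow rule.} Let $z\in L^p(0,T;W^{1,p})$ with $0\le z\le\chi$, and put
\[
\omega_n:=\|\ochi_n-\chi\|_{L^\infty(Q)},\qquad z_n:=(z-\omega_n)^+,\qquad a_n:=\ochi_n-z_n.
\]
Then $0\le z_n\le\ochi_n$, and $0\le a_n\to\chi-z$ in $L^\infty(Q)$. At almost every point $\nabla z_n$ equals $\nabla z$ or $0$. Since $\phi\ge0=\phi(x,0)$, we get $\Phi(z_n)\le\Phi(z)$. Thus \eqref{Vt}, tested with $z_n$, gives
\[
\int_0^T\Phi(\ochi_n)+\int_Q\big(\partial_t\chi_n+\gamma(\uchi_n)-\teta_n\big)a_n+\frac12\int_Qa_n|\eps(\ulu_n)|_e^2\le\int_0^T\Phi(z).
\]
The first term is lower semicontinuous by \eqref{ptw} and Fatou's lemma. The second converges by Step 1. To the third we apply Lemma~\ref{lem:weight}(i) with $\vv_n=\ulu_n$ and $b_n=\uchi_n+\delta_n$; the required bound is \eqref{est1}, taken at the nodes if $\tau_n>0$. We obtain \eqref{Vt} with $\tau=0$.

\smallskip\noindent
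\emph{Step 5: the energy inequality.} Fix $t\in[0,T]$. Apply Lemma~\ref{lem:weight} on $\Omega$ with $\vv_n=\uu_n(t)$ and $a_n=b_n=\ochi_n(t)+\delta_n$. It shows that $\se(\uu(t))$ exists and that \eqref{Jn} holds. By \eqref{est1} we get $\eeta\in L^\infty(0,T;L^2)$, so the limit triple is admissible.

Now take the lower limit in \eqref{Et}, term by term. The elastic energy contributes $\mathcal{J}(t)$. The kinetic energy, $\Phi$, and the integral of $|\chi_t|^2$ are weakly lower semicontinuous. The viscous dissipation is covered by Lemma~\ref{lem:weight}(i) with $\vv_n=\partial_t\uu_n$ and $a_n=\mathbf{1}_{Q_t}(\ochi_n+\delta_n)$. The term with $W$ and the right-hand side converge, and so does $\int_{Q_t}|\partial_t\chi_n|\teta_n=-\int_{Q_t}\teta_n\partial_t\chi_n$, by \eqref{prod}. This proves \eqref{Et} for $\tau=0$, with $\mathcal{J}(t)$ in place of the elastic energy. Substituting \eqref{mass} gives the strengthened form of \eqref{E}, and \eqref{Jn} then gives \eqref{E} itself.
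\end{proof}

\subsection{Conclusion of the proof}
Given $\delta\in[0,1]$, choose $\tau_n=T/n$ and $\delta_n=\max\{\delta,1/n\}$ for large $n$. Lemma~\ref{lem:disc} provides $(\tau_n,\delta_n)$-solutions, and Proposition~\ref{prop:est} bounds their enthalpies in $\Wsp$ independently of $n$ and $\delta$. Proposition~\ref{prop:limit} yields a $\delta$-solution, which inherits these bounds by lower semicontinuity. This proves part 1 of Theorem~\ref{main}.

By Lemma~\ref{lem:equiv}, part 2 is the case $\tau_n\equiv0$, $\delta=0$ of Proposition~\ref{prop:limit}.\qed

\end{document}
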